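# Critical Besov spaces on p.c.f. self-similar sets: exponents, attainment, density and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Lau computed the two critical exponents $\sigma^*\le\sigma^\#$ of the spaces $B^\sigma_{2,\infty}$ on homothetic p.c.f. sets, assuming that certain resistance growth rates and a suitable quotient network exist. We remove these assumptions, for all $1<p<\infty$, and allow rotations and unequal ratios under a separation condition. We prove that $\sigma^\#$ is always attained, and give a necessary and sufficient condition for density in $C(K)$. We show that a nontrivial $B^\sigma_{p,\infty}$ either contains $\ell^\infty$ or is the domain of a self-similar energy. This characterizes when $B^\sigma_{2,\infty}$ is the domain of a regular Dirichlet form. Finally, we construct two fractals with comparable resistances at all levels, only one of which has its critical space dense in $C(K)$.

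## 1. Introduction

### 1.1 Setting

Fix $1<p<\infty$. Let $F_1,\dots,F_N$ be contracting similitudes of $\mathbb R^d$ with ratios $\rho_i$, and put $\rho_-=\min\rho_i$, $\rho_+=\max\rho_i$. Assume that the attractor $K$ is connected and post-critically finite (p.c.f.) [Ki], with boundary $V_0$ and $\#V_0\ge2$.

For a word $w$ we use the usual notation $F_w$, $\rho_w$, $K_w=F_w(K)$, and write $w^-$ for its parent. Put $V_n=\bigcup_{|w|=n}F_w(V_0)$, $V_*=\bigcup_nV_n$, and
$$\Lambda(r)=\{w:\rho_w\le r<\rho_{w^-}\}\quad(0<r<1),\qquad \Lambda(r)=\{\emptyset\}\quad(r\ge1).$$
We assume the separation condition

**(H)** There is $c_0>0$ such that disjoint cells $K_w,K_\tau$ with $w,\tau\in\Lambda(r)$ are at distance at least $c_0r$.

Condition (H) is automatic in the *homothetic* case $F_i(x)=\rho(x-b_i)+b_i$ treated in [GL1]; see [GL2] or §2.

Let $\sum\rho_i^\alpha=1$, and let $\mu$ be the self-similar measure with weights $\rho_i^\alpha$. For $\sigma>0$ put
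$$\Phi^\sigma_r(u)=r^{-\alpha-p\sigma}\iint_{|x-y|<r}|u(x)-u(y)|^p\,d\mu\,d\mu,\qquad [u]_\sigma^p=\sup_{r>0}\Phi_r^\sigma(u).$$
The Banach space $B^\sigma_{p,\infty}$ is defined by the norm $\|u\|_{L^p}+[u]_\sigma$. Restricting the supremum to $r<1$ gives an equivalent norm. The critical exponents are
$$\sigma^*=\sup\{\sigma:B^\sigma_{p,\infty}\cap C(K)\text{ is dense in }C(K)\},$$
$$\sigma^\#=\sup\{\sigma:B^\sigma_{p,\infty}\text{ contains a nonconstant function}\}.$$
We write $s=p\sigma-\alpha$ and $\mathcal B_s=B^\sigma_{p,\infty}$. For $s>0$ we have $\mathcal B_s\subset C(K)$.

Let $\ell(V)$ denote the real functions on $V$, and $\|\cdot\|$ the supremum norm. Put
$$E(f)=\sum_{\{x,y\}\subset V_0}|f(x)-f(y)|^p,\qquad u_w=(u\circ F_w)|_{V_0}.$$
For any $D:\ell(V_0)\to[0,\infty]$ define
$$D^s_r(u)=\sum_{w\in\Lambda(r)}\rho_w^{-s}D(u_w),\qquad T_sD(f)=\inf\Big\{\sum_i\rho_i^{-s}D(u_i):u\in\ell(V_1),\ u|_{V_0}=f\Big\}.$$
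The effective resistance at scale $r$ between distinct $x,y\in V_0$ is the least constant $R_r(x,y)$ such that $|u(x)-u(y)|^p\le R_r(x,y)E^0_r(u)$ for all $u$.

### 1.2 Previous results

Gu and Lau [GL1] treat homothetic sets and $p=2$. Let $\widehat R_n(x,y)$ be the edge resistances of the trace network $T_0^nE$. They assume that these have geometric growth rates larger than $1$, and let $R^*$ be the least rate. They prove the following.

* A formula for $\sigma^*$ (Theorem 4.1).
* A formula for $\sigma^\#$, assuming also a compatible equivalence relation whose quotient resistances grow fast enough (Theorem 4.3).
* Density of $B^{\sigma^*}_{2,\infty}$ in $C(K)$ if all $\widehat R_n\ge (R^*)^n$, and non-density if some $\widehat R_n=o((R^*)^n)$ (Theorem 4.1). Proposition 4.2 gives a further sufficient condition.
* Density of $B^{\sigma^\#}_{2,\infty}$ in $L^2$, assuming in addition a dimension bound and the existence of extensions of finite critical energy (Proposition 4.4).

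In §6.2 they leave open whether $B^{\sigma^*}_{2,\infty}$ on their Sierpiński sickle is the domain of some local regular Dirichlet form.

Later work concentrates on the nondegenerate situation. Gu–Lau [GL2] and Gao–Yu–Zhang [GYZ] construct energies on the critical space under "property (E)", which forces $\sigma^*=\sigma^\#$. Cao–Gu–Qiu [CGQ] show that a nondegenerate eigenform exists exactly when the boundary resistances remain mutually comparable. Weak monotonicity, condition (d) below, is known for nested fractals [CGYZ], and in the presence of suitable self-similar energies [KS1]. It implies reflexivity and separability; see [Ba]. On general metric measure spaces, the thresholds for nontriviality and for density in $L^p$ can differ [KSS].

### 1.3 New results

Theorems A–D need no hypotheses beyond §1.1.

**Theorem A (exponents).** *For distinct $x,y\in V_0$ the limit*
$$s(x,y)=\lim_{r\to0}\frac{\log R_r(x,y)}{\log(1/r)}$$
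*exists and lies in $(0,\infty)$. The space $\mathcal B_s$ separates $x$ and $y$ if $0<s<s(x,y)$, and does not if $s>s(x,y)$. Moreover,*
$$\sigma^*=\frac{\alpha+\min_{x\ne y} s(x,y)}p,\qquad \sigma^\#=\frac{\alpha+\max_{x\ne y} s(x,y)}p .$$
*The numbers $s(x,y)$ take at most $\#V_0-1$ values. These are exactly the values of $s>0$ at which the closure of $\mathcal B_s$ in $C(K)$ changes.*

For $p=2$, effective resistance in a network on $V_0$ is comparable to the minimum, over paths, of the largest edge resistance on the path. Thus Theorem A recovers both formulas of [GL1] when their hypotheses hold.

A *self-similar energy of exponent $s>0$* will mean a pair $(\mathcal E,\mathcal F)$ with the following properties.

* $\mathcal F$ is a closed subspace of $\mathcal B_s$, and $\mathcal E^{1/p}$ is a seminorm on $\mathcal F$ equivalent to $[\cdot]_\sigma$.
* If $u\in\mathcal F$ and $\varphi:\mathbb R\to\mathbb R$ is Lipschitz, then $\varphi\circ u\in\mathcal F$ and $\mathcal E(\varphi\circ u)\le \operatorname{Lip}(\varphi)^p\mathcal E(u)$.
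* A function $u\in C(K)$ lies in $\mathcal F$ if and only if all $u\circ F_i$ do, and then $\mathcal E(u)=\sum_i\rho_i^{-s}\mathcal E(u\circ F_i)$.

If $p=2$, $\mathcal E$ is quadratic and $\mathcal F$ is dense in $L^2(\mu)$, then this is a Dirichlet form. It is strongly local, as one sees by iterating the last identity.

**Theorem B (attainment).** *The space $B^{\sigma^\#}_{p,\infty}$ is always dense in $L^p(\mu)$. In fact there is a self-similar energy of exponent $p\sigma^\#-\alpha$ whose domain is dense in $L^p(\mu)$. For $p=2$ it can be taken to be a strongly local Dirichlet form, not necessarily regular on $K$.*

Define $G_0^s=0$ and $G^s_{n+1}=E+T_sG^s_n$. For $p=2$ this is a recursion for electrical networks on the finite set $V_0$.

**Theorem C (density).** *For $s>0$ the following are equivalent:*

* (a) *$\mathcal B_s$ is dense in $C(K)$;*
* (b) *$G_n^s\le CnE$ for some $C$ and all $n$;*
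* (c) $\liminf_n n^{-1}\sum_{z\in V_0}G^s_n(1_z)<\infty$.

**Theorem D (rigidity).** *For $0<\sigma\le\sigma^\#$ the following are equivalent:*

* (a) *$B^\sigma_{p,\infty}$ has no subspace isomorphic to $\ell^\infty$;*
* (b) *it is separable;*
* (c) *it is reflexive;*
* (d) *$[u]^p_\sigma\le C\liminf_{r\to0}\Phi^\sigma_r(u)$ for some $C$ and all $u\in B^\sigma_{p,\infty}$;*
* (e) *$\sigma=\sigma^\#$, and the whole space $B^\sigma_{p,\infty}$ is the domain of a self-similar energy of exponent $p\sigma-\alpha$.*

For $p=2$, a *harmonic structure with weights $(\rho_i^s)$* is the energy $D$ of a connected network on $V_0$ satisfying $T_sD=D$.

**Corollary.** *The space $B^\sigma_{2,\infty}$ is the domain of some regular Dirichlet form on $L^2(\mu)$ if and only if $s=2\sigma-\alpha>0$ and $K$ has a harmonic structure with weights $(\rho_i^s)$.*

The new direction is "only if", where the form is not assumed to be local or self-similar.

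Since $\sigma^*<\sigma^\#$ on the sickle, Theorem D answers the question of [GL1, §6.2] negatively: its space $B^{\sigma^*}_{2,\infty}$ is not the domain of any closed form. (Compare the remarks in [GLQ] on forms comparable to the Besov norm.) The next theorem shows that this can happen even when $\sigma^*=\sigma^\#$. It also shows that Theorem C cannot be replaced by any criterion using only the orders of magnitude of the resistances.

**Theorem E (examples).** *Let $p=2$.*

1. *There are homothetic p.c.f. sets $K^+,K^-\subset\mathbb R^3$, each generated by $43$ maps of ratio $1/11$, with $V_0=\{\pm e_1,\pm e_2,\pm e_3\}$, such that on both*
$$\widehat R_n(x,y)\asymp 11^n(n+1)^{i+j-2}\qquad(x=\pm e_i,\ y=\pm e_j,\ x\ne y),$$
*and $\sigma^*=\sigma^\#=\frac12\big(1+\frac{\log43}{\log11}\big)$. On $K^+$ the critical space is not dense in $C(K^+)$. On $K^-$ it is dense in $C(K^-)$ and contains $\ell^\infty$.*
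2. *For each $d\ge2$ there is a homothetic p.c.f. set in $\mathbb R^d$ on which $s(x,y)$ takes $d$ different values.*

**Borrowed ideas.** Discretization of Besov norms goes back to Jonsson [J]; see also [GL2, GYZ]. Degenerate and shorted networks come from Sabot [Sa]. The perturbation in §4 is of Krein–Rutman type. Averaging over scales is due to Kusuoka–Zhou [KZ]; see also [CGQ]. The $\ell^p$-combination in §5 is an instance of the generalized contraction property of [KS2]. The loop in $K^+$ is the "eyebolt" of [GL1].

## 2. Preliminaries

### 2.1 Geometry and discretization

We use the following standard facts [Ki, Chapter 1]. The sets $V_n$ increase and $V_*$ is dense. The graph on $V_n$ joining points of the same $F_w(V_0)$, $|w|=n$, is connected. If neither of $w,\tau$ is a prefix of the other, then
$$K_w\cap K_\tau=F_w(V_0)\cap F_\tau(V_0).$$
Hence functions on the $n$-cells can be glued whenever their boundary values come from one function on $V_n$.

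If a point has several addresses, deleting their longest common prefix puts them all in the finite critical set. So every point has at most $M$ addresses, for a fixed $M$. Consequently $\mu(K_w)=\rho_w^\alpha$, and each cell of $\Lambda(r)$ meets boundedly many others. With (H), this shows that $\mu$ is $\alpha$-regular.

To check (H) in the homothetic case, take two disjoint $n$-cells, and let $k<n$ be the last level at which their ancestors meet. These ancestors differ by a translation in $\rho^k(V_0-V_0)$. Up to translation and scaling by $\rho^k$, there are therefore only finitely many possible pairs of level $k+1$ ancestors. These are disjoint, so their distance is at least $c_0\rho^k$.

We shall use two properties of $\Lambda(r)$. First,
$$D_r^s(u)=\sum_i\rho_i^{-s}D^s_{r/\rho_i}(u\circ F_i)\qquad(r<1).\tag{1}$$
Second, for $r\le1$,
$$\text{every extension $\tau$ of a word of }\Lambda(r)\text{ lies in }\Lambda(r\rho_+^k)\text{ for some }k\ge0.\tag{2}$$
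For a proper extension, take the least $k$ with $r\rho_+^k<\rho_{\tau^-}$.

Put $|u|_s=\sup_rE^s_r(u)^{1/p}$.

**Lemma 1.** *Let $s>0$. Restriction to $V_*$ identifies $\mathcal B_s$ with $\{u\in\ell(V_*):|u|_s<\infty\}$. Moreover $[u]_\sigma\asymp|u|_s$, and*
$$|u(x)-u(y)|\le C|x-y|^{s/p}|u|_s.\tag{3}$$

*Proof.* Suppose numbers $b_\tau\ge0$ satisfy $\sum_{\tau\in\Lambda(r)}b_\tau\le Ar^s$ for all $r\le1$. Let $o_w$ be the supremum of $\sum b_\tau^{1/p}$ over the chains $\tau=w,wi_1,wi_1i_2,\dots$. A chain meets each $\Lambda(r')$ at most once. So for $w\in\Lambda(r)$, (2) gives
$$o_w\le\sum_{k\ge0}\Big(\sum_{\tau\in\Lambda(r\rho_+^k),\ \tau\text{ extends }w}b_\tau\Big)^{1/p}.$$
By Minkowski's inequality,
$$\sum_{w\in\Lambda(r)}o_w^p\le CAr^s.\tag{4}$$

Suppose $|u|_s<\infty$, and take $b_\tau=\sum_iE(u_{\tau i})$. For children of words of $\Lambda(r)$, the index $k$ in (2) is bounded. Thus we may take $A=C|u|_s^p$. Connectedness of the graph on $V_1$ gives $\operatorname{osc}_{F_\tau(V_1)}u\le Cb_\tau^{1/p}$, so $\operatorname{osc}_{K_w\cap V_*}u\le Co_w$. Now (4) and (H) give (3), so $u$ extends continuously to $K$. They also give
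$$\iint_{|x-y|<c_0r}|u(x)-u(y)|^p\,d\mu\,d\mu\le Cr^{2\alpha}\sum_{w\in\Lambda(r)}o_w^p\le Cr^{\alpha+p\sigma}|u|_s^p\qquad(r\le1).$$
Larger radii are covered by (3). Hence $[u]_\sigma\le C|u|_s$.

Conversely, let $u\in\mathcal B_s$. Its averages over two intersecting balls with radii in $[r/2,r]$ differ by at most $Cr^{s/p}[u]_\sigma$. By telescoping and Lebesgue differentiation, $u$ has a continuous version. Let $b_\tau$ be the mean of $|u(x)-u(y)|^p$ over $K_\tau\times K_\tau$. We may take $A=C[u]_\sigma^p$. The averages of $u$ over $K_\tau$ and $K_{\tau i}$ differ by at most $Cb_\tau^{1/p}$. Hence $\operatorname{osc}_{K_w}u\le Co_w$, and (4) gives $|u|_s\le C[u]_\sigma$. ∎

Let $s>0$ and put $U_s=\mathcal B_s|_{V_0}$. Lemma 1 has the following consequences.

**Gluing.** By (1), a continuous $u$ lies in $\mathcal B_s$ if and only if all $u\circ F_i$ do. It follows that the uniform closure of $\mathcal B_s$ is
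$$\overline{\mathcal B_s}=\{v\in C(K):v_w\in U_s\text{ for all }w\}.\tag{5}$$
The inclusion $\subset$ is clear. For the converse, extend each $v_w$, $|w|=n$, to an element of $\mathcal B_s$, truncate it to $[\min v_w,\max v_w]$, glue, and let $n\to\infty$.

Thus $\mathcal B_s$ is dense in $C(K)$ exactly when $U_s=\ell(V_0)$. It consists of constants exactly when $U_s$ does.

**Compactness.** Suppose $u^{(n)}\in\ell(V_*)$ are uniformly bounded and $\sup_r\limsup_nE_r^s(u^{(n)})<\infty$. Then a subsequence converges pointwise on $V_*$ to an element of $\mathcal B_s$.

**Bumps.** The *bump* of a nonconstant $u\in\mathcal B_s$ is $v=\operatorname{dist}(u(\cdot),u(V_0))$. It is nonnegative, vanishes on $V_0$, and satisfies $E_r^s(v)\le E^s_r(u)$. Since $u(K)$ is an interval,
$$\max v\ge \operatorname{osc}_Ku/(2\#V_0).\tag{6}$$
Let $v^w$ equal $v\circ F_w^{-1}$ on $K_w$ and $0$ elsewhere. Then $v^w$ is continuous, and
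$$E_r^s(v^w)=\rho_w^{-s}E^s_{r/\rho_w}(v).\tag{7}$$
Both sides vanish when $r\ge\rho_w$.

### 2.2 A compact space of forms

Let $\mathcal M$ be the set of $D:\ell(V_0)\to[0,\infty]$ such that $D^{1/p}$ is subadditive and $D(\varphi\circ f)\le\operatorname{Lip}(\varphi)^pD(f)$ for every Lipschitz $\varphi$. Here $0\cdot\infty=0$.

Such a $D$ is $p$-homogeneous and invariant under adding constants. On the subspace $\{D<\infty\}$ it satisfies $D\le CE$. The set $\mathcal M$ contains $E$ and is closed under sums, positive multiples, pointwise limits and $T_s$.

**Lemma 2.**

1. *A nonzero subspace $W\subset\ell(V_0)$ closed under Lipschitz composition is the space of functions constant on the classes of an equivalence relation.*
2. *If $D_k\in\mathcal M$ and $f_k\to f$, then $D_k(f)\le(1+o(1))D_k(f_k)$.*
3. *Every sequence in $\mathcal M$ has a subsequence converging pointwise in $[0,\infty]$.*
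4. *If $D_k\to D$ pointwise in $\mathcal M$ and $s_k\to s$, then $T_{s_k}D_k\to T_sD$ pointwise.*

*Proof.* (1) Declare $x\sim y$ if $f(x)=f(y)$ for all $f\in W$. A generic $f\in W$ separates all inequivalent pairs. Every function constant on classes is then of the form $\varphi\circ f$.

(2) We may assume $f$ is nonconstant. Let $\gamma$ be the least gap between its distinct values. For large $k$ the map $f_k(x)\mapsto f(x)$ is well defined, with Lipschitz constant at most $(1-2\|f_k-f\|/\gamma)^{-1}$. Extend it to $\mathbb R$ with the same constant.

In particular, elements of $\mathcal M$ are lower semicontinuous. By truncation, the infimum defining $T_sD(f)$ is attained by a function with values in $[\min f,\max f]$.

(3) Pass to a subsequence along which $D_k(1_A)$ converges for every $A\subset V_0$. Let $W$ be the span of the indicators with finite limit. On $W$ the seminorms $D_k^{1/p}$ are eventually uniformly Lipschitz, so a further subsequence converges there. If $f\notin W$, some $1_{\{f\ge t\}}$ is not in $W$. This indicator is a fixed Lipschitz function of $f$, so $D_k(f)\to\infty$.

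(4) Testing with a fixed extension gives $\limsup T_{s_k}D_k(f)\le T_sD(f)$. For the lower bound on the lower limit, take truncated minimizers, pass to a convergent subsequence, and apply (2) in each cell. ∎

**Lemma 3.**

1. *If $D\ge0$ and $D\le T_sD$, then $D_r^s(u)$ is nondecreasing as $r\downarrow0$.*
2. *If $D\in\mathcal M$ and $T_sD\le D$, every $f$ has an extension $u\in\ell(V_*)$ with $D^s_r(u)\le D(f)$ for all $r$.*
3. *Let $s>0$, $D\in\mathcal M$, $T_sD=D$ and $D\ge cE$ with $c>0$. Put $W=\{D<\infty\}$. Then*
$$\mathcal E(u)=\lim_{r\to0}D_r^s(u),\qquad \mathcal F=\{u\in\mathcal B_s:u_w\in W\text{ for all }w\}$$
*is a self-similar energy of exponent $s$, and $\mathcal F|_{V_0}=W$.*

*Proof.* For $r'<r$, the set $\Lambda(r')$ arises from $\Lambda(r)$ by finitely many replacements of a word by its children. This gives the first assertion. It also gives the second, on extending by minimizers cell by cell.

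For the third, $D\asymp E$ on $W$. Hence $\mathcal F=\{u\in C(K):\lim_{r\to0} D_r^s(u)<\infty\}$, and $\mathcal E\asymp|\cdot|_s^p$ on $\mathcal F$. The conditions $u_w\in W$ are closed in $\mathcal B_s$. Self-similarity follows from equation (1), the contraction property from $D\in\mathcal M$, and $\mathcal F|_{V_0}=W$ from the second assertion. ∎

## 3. Proof of Theorem A

By gluing and induction,
$$T_s^nD(f)=\inf_{u|_{V_0}=f}\sum_{|w|=n}\rho_w^{-s}D(u_w),\qquad G^s_n(f)=\min_{u|_{V_0}=f}\sum_{|w|<n}\rho_w^{-s}E(u_w).\tag{8}$$
Thus $G_n^s$ is finite, nondecreasing in $n$ and $s$, and continuous in $s$. Put
$$G^s=\lim_nG^s_n\in\mathcal M,\qquad W_s=\{G^s<\infty\}.$$
The spaces $W_s$ decrease as $s$ increases. By Lemma 2(4),
$$G^s=E+T_sG^s.\tag{9}$$
Compactness, applied to truncated minimizers in (8), gives $W_s\subset U_s$ for $s>0$.

**Lemma 4.** *For small $s>0$ we have $W_s=\ell(V_0)$. For large $s$, $W_s$ consists of constants.*

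*Proof.* Connectedness gives $T_0E\ge cE$. So for large $s$ we have $T_sE\ge E$, and therefore $G_n^s\ge nE$.

For the first assertion fix $x\in V_0$. Let $P_k$ be the union of the $k$-cells containing $x$. Let $\partial_k$ be the set of their boundary points other than $x$, so that $\#\partial_k\le M\#V_0$. If $n\ge k$ and $1_{P_k}$ is nonconstant on an $n$-cell, then that cell meets $\partial_k$. There are at most $M^2\#V_0$ such cells.

The finite sets $\partial_k$ shrink to $x$ and do not contain it. Given $m$, we can therefore choose $k_1<\dots<k_m$ with $P_{k_1}\cap V_0=\{x\}$ and the $\partial_{k_j}$ pairwise disjoint. For large $n$, no $n$-cell meets two of them. Testing with $m^{-1}\sum_j1_{P_{k_j}}$ gives $T_0^nE(1_x)\le Cm^{1-p}$.

Hence $T_0^nE(1_x)\to0$ for each $x$. Fix $n$ with $T_0^nE\le E/4$. Then $T_s^nE\le E/2$ for small $s>0$. Using the truncated minimizer for $T_s^nE$ on the first $n$ levels, we see that $G_k^s\le\beta E$ implies $G^s_{k+n}\le(C+\beta/2)E$, with $C$ independent of $k$ and $\beta$. So $G^s$ is finite. ∎

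The next lemma replaces the quotient-network hypothesis of [GL1]. It turns divergence of $G^s_n$, however slow, into a subsolution at every larger exponent.

**Lemma 5.** *Suppose $W=W_s\ne\ell(V_0)$, and put $\delta(f)=\operatorname{dist}(f,W)$. For each $s'>s$ there is a function $H$ with $c\,\delta^p\le H\le CE$ and $H\le T_{s'}H$.*

*Proof.* Write $G_n=G_n^s$ and put $H_n(f)=\inf_{h\in f+W}G_n(h)$. Until the last paragraph, all constants are independent of $n$.

We first show that the infimum can be restricted to $\|h\|\le C_0\delta(f)$, where $C_0=2\#V_0$. By Lemma 2(1), $W$ corresponds to a partition of $V_0$. For $h\in f+W$, let $I$ be the union of the intervals $[\min_Jh,\max_Jh]$ over the classes $J$. Its Lebesgue measure satisfies $|I|\le C_0\delta(f)$. The function $\varphi(t)=|I\cap(-\infty,t]|$ is $1$-Lipschitz, and $\varphi(t)-t$ is constant on each of these intervals. Therefore
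$$\varphi\circ h\in f+W,\qquad \|\varphi\circ h\|\le C_0\delta(f),\qquad G_n(\varphi\circ h)\le G_n(h),$$
as required.

This has two consequences. First, the continuous functions $G_n$ increase to $\infty$ on the compact set $\{h:\delta(h)=1,\ \|h\|\le C_0\}$, and hence do so uniformly. Thus
$$H_n\ge M_n\delta^p\qquad\text{with }M_n\to\infty.\tag{10}$$
Second, $G_n\le G^s\le CE$ on $W$. The triangle inequality for $f=h+(f-h)$ gives
$$G_n(f)^{1/p}\le H_n(f)^{1/p}+C\|f\|.\tag{11}$$

Now let $u\in\ell(V_1)$, $f=u|_{V_0}$ and $X=\sum_i\rho_i^{-s}H_n(u_i)$. Let
$$Z=\{v\in\ell(V_1):v_i\in W\text{ for all }i\}.$$
By (9), $Z|_{V_0}\subset W$. So subtracting an element of $Z$ from $u$ changes neither $H_n(f)$ nor $X$. The seminorm $\max_i\delta(u_i)$ on the finite-dimensional space $\ell(V_1)$ has kernel $Z$. We may therefore assume, using (10), that
$$\|u\|\le C\max_i\delta(u_i)\le CM_n^{-1/p}X^{1/p}.$$
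By the recursion, (11) and Minkowski's inequality,
$$\begin{aligned}H_n(f)^{1/p}\le G_{n+1}(f)^{1/p}&\le E(f)^{1/p}+\Big(\sum_i\rho_i^{-s}G_n(u_i)\Big)^{1/p}\\&\le X^{1/p}+C\|u\|\le(1+CM_n^{-1/p})X^{1/p}.\end{aligned}$$

Thus $H_n\le(1+o(1))T_sH_n\le(1+o(1))\rho_+^{s'-s}T_{s'}H_n$. Take $H=H_n$ for one sufficiently large $n$. ∎

*Proof of Theorem A.* Let $s_0$ be the supremum of those $s>0$ for which $W_s$ separates $x$ and $y$. By Lemma 4, $0<s_0<\infty$.

If $0<s<s_0$, then $W_s\subset U_s$ provides $u\in\mathcal B_s$ with $u(x)\neq u(y)$. Since $E^0_r(u)\le r^s|u|_s^p$, we get $R_r(x,y)\ge cr^{-s}$.

If $s'>s_0$, apply Lemma 5 with some $s\in(s_0,s')$. By Lemma 3(1), for every $u$ and every $r\le1$,
$$|u(x)-u(y)|^p\le CH(u|_{V_0})\le CH_r^{s'}(u)\le Cr^{-s'}E_r^0(u).$$
So $R_r(x,y)\le Cr^{-s'}$. If $u\in\mathcal B_{s''}$ with $s''>s'$, letting $r\to0$ gives $u(x)=u(y)$.

Hence the limit $s(x,y)$ exists, equals $s_0$, and has the stated separation property. The formulas for $\sigma^*$ and $\sigma^\#$ follow from (5) and Lemma 2(1) applied to $U_s$.

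Away from the values $s(x,y)$,
$$U_s=\{f:f(x)=f(y)\text{ whenever }s(x,y)<s\}.$$
So $\dim U_s$ drops exactly at these values, going from $\#V_0$ to $1$. Together with (5), this proves the last assertions. ∎

## 4. Proof of Theorem B

Put $s=p\sigma^\#-\alpha=\max s(x,y)$.

**Step 1: $W_s$ consists of constants.** On $W_s$ we have $G^s\le CE$. So (9) gives $T_sG^s\le\theta G^s$ there, for some $\theta<1$. Off $W_s$ this inequality is trivial. For $s'$ slightly larger than $s$ we then have $T_{s'}G^s\le\theta'G^s$ with $\theta'<1$. Since $E\le G^s$, induction gives $G_n^{s'}\le G^s/(1-\theta')$. Hence $W_s\subset W_{s'}\subset U_{s'}$, and the last space consists of constants.

**Step 2: an eigenform.** Take $s_k\uparrow s$ with $0<s_k<s$. Let $m_k$ be the minimum of $G^{s_k}$ on the compact set $\{f:E(f)=1,\ \sum_xf(x)=0\}$, attained at $f_k$. By §3, $W_{s_k}$ contains a nonconstant function, so $m_k<\infty$. Pass to a subsequence along which $f_k\to f$ and $G^{s_k}/m_k\to D\in\mathcal M$. Clearly $D\ge E$.

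By Lemma 2(2), $G^{s_k}(f)\le(1+o(1))m_k$, so $D(f)\le1$. Interchanging the suprema over $n$ and $k$, and using Step 1, gives $G^{s_k}(f)\uparrow G^s(f)=\infty$. Hence $m_k\to\infty$. Divide (9) at $s_k$ by $m_k$ and apply Lemma 2(4). This gives $T_sD=D$.

Lemma 3(3) now gives a self-similar energy $(\mathcal E,\mathcal F)$, and $\mathcal F$ contains an extension of the nonconstant function $f$. For $p=2$ the parallelogram identity holds for $G_n^{s_k}$ and survives all the limits, so $\mathcal E$ is quadratic.

**Step 3: density in $L^p$.** Let $v\in\mathcal F$ be the bump of a nonconstant element. Then $\int v\,d\mu>0$, and $v^w\in\mathcal F$ for all $w$.

Suppose $g\in L^{p/(p-1)}$ annihilates $\mathcal F$. Let $g_n$ be its conditional expectation on the $n$-cells. For $|w|=n$, the identity $\int gv^w\,d\mu=0$ gives
$$\Big(\int v\,d\mu\Big)\int_{K_w}|g_n|\,d\mu=\Big|\int(g_n-g)v^w\,d\mu\Big|\le\|v\|\int_{K_w}|g_n-g|\,d\mu .$$
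Summing over $w$ gives $\|g_n\|_{L^1}\le C\|g_n-g\|_{L^1}$. Since $g_n\to g$ in $L^1$, we get $g=0$. So $\mathcal F$ is dense in $L^p$. ∎

## 5. Proof of Theorem C

(a)⇒(b). By (2), each word of length less than $n$ lies in some $\Lambda(\rho_+^k)$ with $k\le Cn$. Extend $1_z$ to an element of $\mathcal B_s$ and use it in (8). This gives $G_n^s(1_z)\le Cn$ for each $z$, and hence (b).

(b)⇒(c) is trivial.

(c)⇒(a). Suppose $U=U_s\ne\ell(V_0)$. Let $\sim$ be the equivalence relation defining $U$, and put
$$Q(f)=\sum_{x\sim y}|f(x)-f(y)|^p.$$
Then $Q\in\mathcal M$ has kernel $U$. Fix a linear complement $Y$ of $U$. On $Y$ we have $Q\asymp\|\cdot\|^p$.

**Step 1: there is $c>0$ such that**
$$\sum_{z\in V_0}T_s^mQ(1_z)\ge c\qquad\text{for all }m\ge0.\tag{12}$$

If not, there is $m\ge1$ with $T_s^mQ\le2^{-p}Q$ on $Y$. For $\varepsilon>0$ define a finite seminorm
$$A_\varepsilon(f)=\inf\Big\{\sup_{r\ge\varepsilon}E_r^s(u)^{1/p}:u\in\ell(V_*),\ u|_{V_0}=f\Big\}.$$
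The constants below are independent of $\varepsilon$. By the definition of $U$, we have $A_\varepsilon\le C\|\cdot\|$ on $U$. Let $\beta_\varepsilon<\infty$ be the least constant with $A_\varepsilon\le\beta_\varepsilon Q^{1/p}$ on $Y$. Decomposing along $Y\oplus U$ gives
$$A_\varepsilon(g)\le\beta_\varepsilon Q(g)^{1/p}+C\|g\|\qquad(g\in\ell(V_0)).$$

Given $f\in Y$, choose an extension $h\in\ell(V_m)$ with $\|h\|\le\|f\|$ and $\sum_{|w|=m}\rho_w^{-s}Q(h_w)\le2^{-p}Q(f)$. Extend each $h_w$ almost optimally for $A_\varepsilon$, with values bounded by $\|f\|$, and glue to obtain $u$.

For $r\ge\rho_-^m$ we have $E^s_r(u)\le C\|f\|^p$. For $\varepsilon\le r<\rho_-^m$, apply (1) $m$ times. We obtain
$$A_\varepsilon(f)\le C\|f\|+\Big(\sum_{|w|=m}\rho_w^{-s}A_\varepsilon(h_w)^p\Big)^{1/p}\le\big(\tfrac12\beta_\varepsilon+C\big)Q(f)^{1/p}.$$
So $\beta_\varepsilon\le2C$. Truncating and letting $\varepsilon\to0$, compactness shows that every $f\in Y$ extends to $\mathcal B_s$. This contradicts $U\ne\ell(V_0)$ and proves (12).

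**Step 2: averaging the rescaled pieces.** By (c), for infinitely many $n$ there are extensions $u^{z}\in\ell(V_*)$ of $1_z$, depending on $n$, with
$$\sum_z\sum_{|w|<n}\rho_w^{-s}E(u^z_w)\le Cn.\tag{13}$$
By (12) and (8),
$$\sum_z\sum_{|w|<n/2}\rho_w^{-s}Q(u_w^z)\ge cn/2.$$
Along a subsequence, one fixed pair $x\sim y$ contributes at least $c'n$ to this sum, with $c'>0$. For $\zeta\in V_*$ define
$$v^{(n)}(\zeta)=\Big(\frac1n\sum_z\sum_{|w|<n/2}\rho_w^{-s}\,|u^z(F_w\zeta)-u^z(F_wx)|^p\Big)^{1/p}.$$
Then $v^{(n)}(x)=0$ and $v^{(n)}(y)^p\ge c'$. By the reverse triangle inequality in $\ell^p$,
$$E^s_r(v^{(n)})\le\frac1n\sum_z\sum_{|w|<n/2}\ \sum_{\tau\in\Lambda(r)}\rho_{w\tau}^{-s}E(u^z_{w\tau}).$$

Fix $r\le1$. For large $n$, all words $w\tau$ here have length less than $n$. Since $\rho_-r<\rho_\tau\le r$ on $\Lambda(r)$, a word has at most $k_0=1+\log\rho_-/\log\rho_+$ suffixes in $\Lambda(r)$. So (13) gives $\limsup_nE_r^s(v^{(n)})\le k_0C$, uniformly in $r$.

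By compactness, a subsequence of $\min(v^{(n)},1)$ converges to an element of $\mathcal B_s$ separating $x$ and $y$. This contradicts $x\sim y$. ∎

## 6. Proof of Theorem D and the Corollary

For $s>0$ and $u\in\mathcal B_s$, all $u_w$ lie in $U_s$. So Lemma 3(1) gives the following principle:
$$\text{if }D\le T_sD\text{ and }D\asymp E\text{ on }U_s,\text{ then }|u|_s^p\le C\liminf_{r\to0}E^s_r(u)\text{ on }\mathcal B_s.\tag{14}$$

### (a)⇒(e)

**Step 1: $\sigma=\sigma^\#$.** Suppose $\sigma<\sigma^\#$. By Theorem B there is a bump $v\in B^{\sigma^\#}_{p,\infty}$. Let $w_j$ be the word $1^j2$ and put $t_j=\rho_{w_j}$. For $a\in\ell^\infty$ set
$$u^a=\sum_ja_jt_j^{\sigma-\alpha/p}v^{w_j}.$$
The series converges in $L^p$, with $\|u^a\|_{L^p}\le C\|a\|$.

We have $\|v^{w_j}\|_{L^p}\le Ct_j^{\alpha/p}$, and $[v^{w_j}]_{\sigma^\#}\le Ct_j^{\alpha/p-\sigma^\#}$ by (7). Since $(t_j)$ is geometric,
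$$\Phi_r^\sigma(u^a)^{1/p}\le C\|a\|\sum_j\min\big\{(t_j/r)^\sigma,(r/t_j)^{\sigma^\#-\sigma}\big\}\le C\|a\|.$$
Taking $r=2t_j\operatorname{diam}K$ and integrating only over $K_{w_j}\times K_{w_j}$ gives $[u^a]_\sigma\ge c|a_j|$. So $a\mapsto u^a$ embeds $\ell^\infty$, contrary to (a). Thus $\sigma=\sigma^\#$, and in particular $s>0$.

**Step 2: a nondegenerate subsolution.** Put
$$D(f)=\inf\Big\{\limsup_{r\to0}E^s_r(u):u\in\mathcal B_s,\ u|_{V_0}=f\Big\},$$
with $\inf\emptyset=\infty$. Gluing and (1) give $D\le T_sD$. On $U_s$, $D^{1/p}$ is a finite seminorm vanishing on constants, so $D\le CE$ there. We claim that $D\ge cE$ for some $c>0$.

Otherwise there are $u\in\mathcal B_s$ with $E(u|_{V_0})=1$ and $\limsup_{r\to0}E_r^s(u)$ arbitrarily small. By (6) and (3), their bumps have $|\cdot|_s$ bounded below. After normalizing, we get functions $v_{(j)}$ vanishing on $V_0$ and numbers $\varepsilon_j\in(0,1)$, $j\ge1$, with
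$$|v_{(j)}|_s=1,\qquad E_r^s(v_{(j)})\le2^{-j}\quad\text{for }r\le\varepsilon_j.$$
Choose words $w_j=1^{n_j}2$ such that $t_j=\rho_{w_j}$ satisfies $t_{j+1}\le\varepsilon_jt_j$. For $a\in\ell^\infty$ put
$$u^a=\sum_ja_jt_j^{s/p}v_{(j)}^{w_j}.$$
By (3) the series converges uniformly, and $\|u^a\|\le C\|a\|$. The $j$-th summand vanishes on $F_\tau(V_0)$ unless $\tau$ extends $w_j$. So (7) gives
$$E_r^s(u^a)=\sum_j|a_j|^pE^s_{r/t_j}(v_{(j)}).$$
For each $r$, at most one $j$ satisfies $\varepsilon_j<r/t_j<1$. Hence $\|a\|^p\le|u^a|_s^p\le2\|a\|^p$. This contradicts (a) and proves the claim.

**Step 3: the energy.** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $u\in\mathcal B_s$ put
$$\mathcal E(u)=\lim_{n\to\mathcal U}\frac1n\int_0^nE^s_{e^{-t}}(u)\,dt.$$
By Step 2 and (14), $\mathcal E\asymp|\cdot|_s^p$. The seminorm and contraction inequalities pass to the limit. The integrand is bounded, so shifting $t$ does not change the limit. Thus (1) gives self-similarity, which proves (e). Note that for $p=2$ this $\mathcal E$ is quadratic.

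### (e)⇒(d)

Let
$$D(f)=\inf\{\mathcal E(u):u\in\mathcal B_s,\ u|_{V_0}=f\}.\tag{15}$$
Self-similarity and gluing give $T_sD=D$. Also $D\asymp E$ on $U_s$, because $\mathcal E\asymp|\cdot|_s^p$. By (14), $\mathcal E(u)\le C_1\liminf_{r\to0}E^s_r(u)$.

Compare the values of $u$ on $V_0$ with its averages over small balls, using (3). For every $\varepsilon>0$ this gives
$$E(u|_{V_0})\le\varepsilon\mathcal E(u)+C_\varepsilon\iint_{K\times K}|u(x)-u(y)|^p\,d\mu\,d\mu.$$
Apply this to $u\circ F_w$, multiply by $\rho_w^{-s}$, and sum over $w\in\Lambda(r)$:
$$E_r^s(u)\le\varepsilon\mathcal E(u)+C'_\varepsilon\,\Phi^\sigma_{2r\operatorname{diam}K}(u).$$
Taking $\varepsilon=1/(2C_1)$ and the lower limit as $r\to0$ proves (d).

### (d)⇒(c)⇒(b)⇒(a)

These implications are standard. Under (d),
$$\Big(\|u\|_{L^p}^p+\lim_{n\to\mathcal U}\Phi^\sigma_{1/n}(u)\Big)^{1/p}$$
is an equivalent norm. It is a limit of $L^p$-norms of linear images of $u$, so it satisfies Clarkson's inequalities. It is therefore uniformly convex, and the space is reflexive.

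Under (c), the adjoint of the injection $B^\sigma_{p,\infty}\to L^p$ has dense range. So the dual is separable, which gives (b). Finally, (b) implies (a) because $\ell^\infty$ is not separable. ∎

### Proof of the Corollary

Suppose $B^\sigma_{2,\infty}$ is the domain of a closed form on $L^2(\mu)$. By the closed graph theorem, its norm is equivalent to a Hilbert norm, so it is reflexive. If the form is regular, then $\sigma\le\sigma^*$. Theorem D gives $\sigma=\sigma^\#$, so $s>0$, and its proof gives a quadratic self-similar energy on $\mathcal B_s$. Regularity gives $U_s=\ell(V_0)$. The trace (15) is then a finite quadratic Markov form with $D\asymp E$ and $T_sD=D$. This is a harmonic structure.

Conversely, given a harmonic structure with $s>0$, Lemma 3(3) yields a quadratic self-similar energy with domain $\mathcal B_s\subset C(K)$, and $U_s=\ell(V_0)$. By (5) it is a regular Dirichlet form. ∎

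## 7. Proof of Theorem E

Throughout this section $p=2$.

### 7.1 A family of crosses

Let $L=2m+1$. For $1\le i\le d$, choose a connected subset $A_i$ of the lattice $\mathbb Z^d$ with
$$\{e_i,me_i\}\subset A_i\subset\{a:|a|_1\le m,\ a_i>|a_k|\text{ for all }k\ne i\}.$$
Put $A=\{0\}\cup\bigcup_i(A_i\cup-A_i)$. Points in different arms $\pm A_i$ are never lattice neighbours. Define $F_a(x)=(x+2a)/L$ for $a\in A$.

These maps send $\Omega=\{|x|_1\le1\}$ into itself. Two distinct images meet only if their indices are neighbours $a$ and $a+e_i$, and then only in the point $F_a(e_i)=F_{a+e_i}(-e_i)$. The point $\pm e_i$ is fixed by $F_{\pm me_i}$ and lies in no other image. Hence the attractor is a connected homothetic p.c.f. set with $V_0=\{\pm e_1,\dots,\pm e_d\}$.

For $\xi\in(0,\infty)^d$ consider the star network
$$D_\xi(f)=\min_{t\in\mathbb R}\sum_i\xi_i^{-1}\big[(f(e_i)-t)^2+(f(-e_i)-t)^2\big].$$
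We have $E=D_\xi$ when all $\xi_i=1/(2d)$. In the level-one network the arms meet only at the centre. Therefore
$$T_0D_\xi=D_{\xi'},\qquad \xi_i'=\xi_i+\operatorname{Res}_i(\xi).\tag{16}$$
Here $\operatorname{Res}_i(\xi)$ is the effective resistance from $0$ to $me_i$ in the lattice graph on $\{0\}\cup A_i$, where an edge in direction $j$ has resistance $2\xi_j$.

For distinct $x=\pm e_i$ and $y=\pm e_j$, the effective resistance of $D_\xi$ is $\xi_i+\xi_j$. By the star–mesh transform, the edge resistance is $2\xi_i\xi_j\sum_k\xi_k^{-1}$.

### 7.2 The sets $K^\pm$

Take $d=3$ and $m=5$. Put
$$P(i,j)=\{e_i,\ 2e_i,\ 2e_i+e_j,\ 3e_i+e_j,\ 4e_i+e_j,\ 4e_i,\ 5e_i\}.$$
Define $K^\pm$ by
$$A_1=\{e_1,2e_1,3e_1,4e_1,5e_1,\ 2e_1+e_3,\ 3e_1\pm e_3\},\qquad A_2=P(2,1),\qquad A_3=P(3,2).$$
In both cases $\#A=43$. The two extra points of $A_1$ create a loop in $K^+$ and are dead ends in $K^-$.

Here $T_1=11T_0$. By (16) and the series and parallel laws, $T_1D_\xi=D_{\Psi(\xi)}$, where
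$$\Psi(\xi)=\Big(\xi_1-\frac{\chi\,\xi_1^2}{11(\xi_1+\xi_3)},\ \ \xi_2+\kappa\xi_1,\ \ \xi_3+\kappa\xi_2\Big),\qquad\kappa=\frac4{11},$$
with $\chi=1$ for $K^+$ and $\chi=0$ for $K^-$.

**Resistances.** Let $(a_n,b_n,c_n)=\Psi^n(\frac16,\frac16,\frac16)$. The sequence $a_n$ is nonincreasing, so
$$b_n\ge\kappa na_n,\qquad c_n\ge\kappa^2\tbinom n2a_n.$$
Thus $\sum_na_n/(a_n+c_n)<\infty$. Since
$$\frac{a_{n+1}}{a_n}=1-\frac{\chi a_n}{11(a_n+c_n)}\ge\frac{10}{11},$$
the sequence $a_n$ has a positive limit. On both sets, therefore,
$$a_n\asymp1,\qquad b_n\asymp n+1,\qquad c_n\asymp(n+1)^2.$$
This gives the stated order of $\widehat R_n$, and $s(x,y)=1$ for all pairs. Theorem A gives the critical exponents. The critical space is $\mathcal B_1$.

**The set $K^-$.** Here $\Psi(\xi)\ge\xi$ coordinatewise, so $T_1E\le E$. By Lemma 3(2), $U_1=\ell(V_0)$, so $\mathcal B_1$ is dense in $C(K^-)$.

If $\mathcal B_1$ did not contain $\ell^\infty$, Theorem D and (15) would give $D\asymp E$ with $T_1D=D$. Then $T_1^nE\asymp E$ uniformly in $n$, contradicting $c_n\to\infty$.

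**The set $K^+$.** Let $Q(f)=(f(e_1)-f(-e_1))^2$. Cauchy–Schwarz along the eleven cells on the first axis gives $T_1Q\ge Q$.

For $k\ge1$ take $\xi=(1,k^2,k^3)$ and $\eta=\Psi(\xi)$. Then
$$\eta_1^{-1}\ge\xi_1^{-1}+\frac1{22k^3},\qquad \eta_2^{-1}\ge\xi_2^{-1}-k^{-4},\qquad\eta_3^{-1}\ge\xi_3^{-1}-k^{-4}.$$
The minimizing $t$ in $D_\eta(f)$ lies between $\min f$ and $\max f$. Evaluating at this $t$ gives
$$T_1D_\xi=D_\eta\ge D_\xi+\frac{Q}{44k^3}-\frac{4E}{k^4}.\tag{17}$$

Let $u\in\mathcal B_1$, and write $X_n(D)=11^n\sum_{|w|=n}D(u_w)$ and $S=\sup_nX_n(E)<\infty$. We have $X_{n+1}(D)\ge X_n(T_1D)$ for every $D$. In particular $X_n(Q)\ge Q(u|_{V_0})$. So (17) gives
$$X_{n+1}(D_\xi)-X_n(D_\xi)\ge\frac{Q(u|_{V_0})}{44k^3}-\frac{4S}{k^4}\qquad\text{for all }n.$$
The sequence $X_n(D_\xi)$ is bounded, because $D_\xi\le CE$. Hence the right side is nonpositive for every $k$. Multiplying by $k^3$ and letting $k\to\infty$ gives $u(e_1)=u(-e_1)$. So $\mathcal B_1$ is not dense in $C(K^+)$.

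### 7.3 Many exponents

Take $m=d+10$ and $A_1=\{e_1,\dots,me_1\}$. For $2\le i\le d$, let $A_i$ consist of the nonzero lattice points of the polygonal path in the $(e_i,e_1)$-plane with successive vertices
$$(0,0),\ (i+4,0),\ (i+4,2),\ (5,2),\ (5,4),\ (i+6,4),\ (i+6,0),\ (m,0).$$
This set satisfies the conditions of §7.1. The lattice graph on $\{0\}\cup A_i$ is a path with $m+2(i-1)$ edges in direction $i$ and $8$ edges in direction $1$. By (16),
$$\xi_1'=L\xi_1,\qquad \xi_i'=(L+4(i-1))\xi_i+16\xi_1\quad(2\le i\le d).$$
After $n$ iterations, the $i$-th coordinate is comparable to $(L+4(i-1))^n$. So the values of $s(x,y)$ are the $d$ distinct numbers
$$\frac{\log(L+4(i-1))}{\log L},\qquad1\le i\le d.\qquad∎$$
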